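# Multipartite local convertibility of ordered quantum phases and the cost of breaking a symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximally symmetry-breaking ground states are regarded as the most classical states of an ordered phase because every other ground state can be converted into them by local operations and classical communication (LOCC). So far this criterion has been examined for two parties. We determine its validity for any number of parties holding arcs of an $XY$ ring, for all anisotropies $0<\gamma\le1$ and fields $0<h<1$. We prove that: I) deterministic conversion with vanishing error is possible if and only if the longest arc diverges or the field is the factorizing one; II) for arcs of fixed length, away from factorization, the optimal probability of conversion with infidelity $\delta$ scales as $\delta^\kappa$ in the thermodynamic limit. We obtain $\kappa$ exactly and the prefactor within a factor of two. A one-round protocol attains this law, and no separable operation can beat it.

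## I. INTRODUCTION

An ordered quantum phase has many ground states, but only those with the largest order parameter are observed. The usual explanation is that these maximally symmetry-breaking ground states (MSBGSs) are the most classical ones. Indeed, superpositions of different orders are unstable under local measurements [1], and they retain mutual information between distant regions, while MSBGSs do not [2].

Cianciaruso *et al.* [3] gave this idea an operational form: every ground state can be converted into an MSBGS by LOCC, and not conversely. Their evidence is the ordering of the Rényi entropies of the $XY$ chain, evaluated for selected subsystems and parameters. This ordering governs catalysed conversion between *two* parties. The later review [4] presents the result in the same setting.

For the Ising chain at zero field the number of parties is irrelevant, since measuring one spin selects an MSBGS. At a generic field the MSBGSs are entangled, and a measurement can damage entanglement that LOCC cannot rebuild. A bipartition hides this problem, because one party holds at least half of the chain. An environment that couples to a few spins at a time has no such access.

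Existing multipartite results do not settle the question. Nontrivial exact conversions between generic states of five or more qubits are impossible [5], and exact local transformations of matrix product states have been classified [6]. Approximate conversions behave differently and are much less understood [7]. The thermodynamic limit calls for bounds that tolerate errors and are uniform in the number of spins.

In the present work we prove such bounds for a ring divided into arcs, one for each party. They give two results.

- *Threshold for convertibility* – A ground state that is not an MSBGS can be converted into one, deterministically and with fidelity tending to one, if and only if the longest arc diverges or $h$ equals the factorizing field $h_f=\sqrt{1-\gamma^2}$.
- *Cost of conversion* – For arcs of fixed length $\ell$ and $h\ne h_f$, the optimal success probability at infidelity $\delta$ scales as $\delta^{\kappa_\ell}$. For single spins, in terms of the magnetizations of an MSBGS,

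$$\kappa_1=\frac12\left(\frac{\sqrt{1-m_z^2}}{m_x}-1\right).\tag{1}$$

The first result contains the bipartite convertibility of Ref. [3], without a catalyst, and shows exactly where it ends. Its sufficiency part is elementary. The main contributions are the converse and the power law.

Three ingredients come from earlier work. We use the correlation matrix that identifies a Hamiltonian from an eigenstate [8]. We use form factors of the chain [9], with the residue recursion familiar from Ising field theory [10]. Finally, we test separable operations on product states, as in Ref. [11].

The paper is organized as follows. Section II introduces the model. Section III identifies the extensive operators that do not fluctuate in an MSBGS. Section IV shows that a product operator which outputs an MSBGS must be close to a symmetry. Section V proves the two results, and Section VI contains conclusions and outlook.

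## II. $XY$ MODELS

On a ring of $N$ spins, let

$$H=-\sum_j\left(J_x\sigma^x_j\sigma^x_{j+1}+J_y\sigma^y_j\sigma^y_{j+1}+h\sigma^z_j\right),\qquad J_{x,y}=\frac{1\pm\gamma}{2},\tag{2}$$

with $0<\gamma\le1$ and $0<h<1$. The parity is $P=\prod_j\sigma_j^z$. By the Perron–Frobenius theorem, the lowest states $|e\rangle,|o\rangle$ of the two parity sectors are real and translation invariant. The MSBGSs and the general ground state are

$$|\pm\rangle=\frac{|e\rangle\pm|o\rangle}{\sqrt2},\qquad |g\rangle=\alpha|+\rangle+\beta|-\rangle .\tag{3}$$

Throughout, $N$ is large. The constants $C,\mu>0$ may change from line to line. They may depend on $\gamma,h,\alpha,\beta$ and the maximal arc length $\ell$, but not on $N$ or on the protocol.

We take three facts from the exact solution [12].

1. The energies of $|e\rangle$ and $|o\rangle$ differ by $O(e^{-\mu N})$, and a uniform gap lies above them.
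2. On even local operators both states converge to the fermionic vacuum described below.
3. In that limit $\langle\sigma_0^x\sigma_r^x\rangle\to m_x^2>0$ as $r\to\infty$.

We write $\langle\,\cdot\,\rangle$ for expectations in $|+\rangle$ and set $E=\langle H\rangle$. A product trial state gives $E/N\le-1/3$.

### A. Clustering

Let $\Pi$ project onto the span of $|e\rangle,|o\rangle$. For operators $A,A'$ on boundedly many sites, with supports at distance $r$, the exponential clustering theorem [13] states that

$$\|\Pi A(1-\Pi)A'\Pi\|\le C\|A\|\|A'\|e^{-\mu r}.\tag{4}$$

We have $\Pi\sigma_j^x\Pi=m_N(|+\rangle\langle+|-|-\rangle\langle-|)$, and Eq. (4) gives $m_N\to m_x$. Choosing $j$ at a distance of order $N$ from $A$ shows that $\Pi A\Pi$ almost commutes with this operator. Hence

$$\langle-|A|+\rangle=O(e^{-\mu N}\|A\|).\tag{5}$$

Thus $|\pm\rangle$ cluster exponentially, uniformly in $N$. The state $|+\rangle$ converges locally to a state $\omega$, since for odd $A$ the product $m_N\langle A\rangle$ is approximated by the even correlator $\langle A\sigma_r^x\rangle$.

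Let $X$ be a linear combination of Pauli strings of bounded diameter. Denote by $|X|$ the normalized Hilbert–Schmidt norm of its traceless part, that is, the $\ell^2$ norm of its Pauli coefficients. Let $X_c$ be $X$ minus its expectation in the state on which it acts. Clustering makes the cumulants up to fourth order absolutely summable, so

$$\|X_c|\pm\rangle\|\le C|X|,\qquad \|Y_cX_c|\pm\rangle\|\le C|Y||X| .\tag{6}$$

### B. Conserved charges

The operator $D=\sum_j(\sigma_j^x\sigma^y_{j+1}-\sigma_j^y\sigma^x_{j+1})$ commutes with $H$ and is imaginary. It therefore annihilates $|e\rangle$ and $|o\rangle$. Put $L^\pm=\sqrt{J_x}\,\sigma^x\pm i\sqrt{J_y}\,\sigma^y$, so that $(L^\pm)^2=\gamma$ and $\{L^+,L^-\}=2$. The operators

$$Q_\pm=H\mp i\sqrt{J_xJ_y}\,D=-\sum_j\left(L^\mp_jL^\pm_{j+1}+h\sigma_j^z\right)\tag{7}$$

act as $H$ on the ground space, and $Q_\pm^\dagger=Q_\mp$. Their advantage over $H$ is that each bond is a single tensor product.

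On the infinite chain, define the Majorana operators $b_j=(\prod_{i<j}\sigma^z_i)\sigma_j^y$ and $c_j=(\prod_{i\le j}\sigma^z_i)\sigma^x_{j+1}$. Only even products of them will occur. Then

$$H=iJ_x\sum_{j,r}t_r\,b_jc_{j-r},\qquad t(z)=\sum_rt_rz^r=1-\frac h{J_x}z+\frac{J_y}{J_x}z^2 .\tag{8}$$

The roots of $t$ lie outside the closed unit disc, and they are simple when $h\neq h_f$. Let $f=\sqrt t$ with $f(0)=1$, let $\bar f(z)=f(1/z)$, and let $w=f\bar f$. With $b(z)=\sum_jb_jz^j$ and $c(z)=\sum_jc_jz^j$ for $|z|=1$, set

$$\eta=\bar fb+ifc,\qquad \bar\eta=\bar fb-ifc=\eta(1/z)^\dagger .\tag{9}$$

Since $[H,\eta]=-2J_xw\eta$ and $w>0$, the vacuum is annihilated by $\eta$ on the right and by $\bar\eta$ on the left. Moreover,

$$\{\eta(z),b_m\}=2\bar fz^m,\qquad\{\eta(z),c_m\}=2ifz^m .\tag{10}$$

By a *charge* we mean an operator

$$\sum_j\Big[i\sum_r(tp)_r\,b_jc_{j-r}+\sum_{r>0}\nu_r(b_jb_{j+r}+c_jc_{j+r})\Big],\tag{11}$$

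where $p(z)=p(1/z)$ is a Laurent polynomial and finitely many $\nu_r$ are nonzero. The $2\times2$ symbol of a charge is a combination of the identity and the symbol of $H$. Hence all charges commute. Constant $p$ gives $H$, and $\nu_1$ gives $D$.

## III. FLUCTUATIONS OF EXTENSIVE OPERATORS

In this section and the next, $h\ne h_f$. Let $\tau$ be the unit translation. For a local operator $u$, define the continuous function $S_u\ge0$ on the unit circle by

$$\mathrm{Var}_\omega\Big(\sum_jx_j\tau^ju\Big)=\oint\Big|\sum_jx_j\zeta^j\Big|^2S_u(\zeta)\frac{d\zeta}{2\pi i\zeta},\tag{12}$$

where $\mathrm{Var}_\omega(X)=\omega(X_c^\dagger X_c)$.

**Lemma 1.** *If $S_u(\zeta)=0$, then up to a constant $u=(\tau-\zeta)u'+u''$ with $u',u''$ local. Here $u''=0$ if $\zeta\ne1$, and $\sum_j\tau^ju''$ is a charge if $\zeta=1$.*

### A. Form factors

For even $n$, let $A_n[u]=\omega(\eta(z_1)\cdots\eta(z_n)u)$. Translating $u$ multiplies $A_n$ by $z_1\cdots z_n$. We write $f_i,\bar f_i,w_i$ for the values at $z_i$.

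*Even operators.* A Wick-ordered product of $n$ Majorana operators contributes only to $A_n$, as a determinant of the functions (10). Even local operators therefore correspond bijectively to finite families of antisymmetric expressions $A_n$ that are linear in each pair $(f_i,\bar f_i)$, with Laurent polynomial coefficients.

*Odd operators.* Write $u=O\sigma_0^x$ with $O$ even, and let $G(O)=\omega(O\sigma_0^x)/m_x$. Conjugation by $\sigma_0^x$ reverses the signs of $b_j,c_j$ for $j\ge0$ and maps $\eta$ to an operator $\eta'$. In $G$, the operator $\eta'$ annihilates on the right and $\bar\eta$ on the left. Splitting $b$ and $c$ into their parts with $j\ge0$ and $j<0$, we find

$$\frac{\bar\eta+\eta'}2=\bar fb_<-ifc_\ge=:\sum_m\phi_mz^m,\qquad \frac{\bar\eta-\eta'}{2w}=\frac{b_\ge}f-\frac{ic_<}{\bar f}=:\sum_m\psi_mz^m .\tag{13}$$

The $\phi_m,\psi_m$ are finite, triangular combinations of the Majorana operators, and so form a basis of their span. Every Majorana operator is thus a left annihilator plus a right annihilator, and $G$ obeys Wick's theorem. Equation (10) gives

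$$G(\eta(z)\phi_m)=2wz^m,\qquad G(\eta(z)\psi_m)=2z^m .\tag{14}$$

Also $\eta=\sum_m\mathrm{sgn}(m)z^m(w\psi_m-\phi_m)$, with $\mathrm{sgn}(0)=1$. Therefore

$$F(z_1,z_2):=G(\eta(z_1)\eta(z_2))=\frac{4(w_2-w_1)}{1-z_1z_2},\tag{15}$$

which is smooth on the torus. Wick ordering $O$ with respect to $G$ yields

$$A[u]=e^F\wedge\Phi .\tag{16}$$

Here $\wedge$ is the antisymmetrized product, so that the terms of $e^F$ are Pfaffians. The family $\Phi=(\Phi_0,\Phi_2,\dots)$ is finite, antisymmetric, and affine in each $w_i$, with Laurent polynomial coefficients. By Eq. (14), every such family comes from exactly one odd local operator.

Treat the $w_i$ as independent symbols. The only poles of (16) in $(\mathbb C^*)^n$ are simple ones at $z_iz_j=1$, and

$$(1-z_{n-1}z_n)A_n\big|_{z_{n-1}z_n=1}=4(w_n-w_{n-1})A_{n-2}.\tag{17}$$

Conversely, an antisymmetric family that is affine in the $w_i$, has only these poles, and obeys (17) has the form (16), with $\Phi$ possibly infinite. Indeed, once the contributions of $\Phi_0,\dots,\Phi_{n-2}$ are subtracted, $A_n$ has no poles and defines $\Phi_n$.

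### B. Proof of Lemma 1

Projecting onto the $n$-quasiparticle states bounds the variance (12) from below by a positive multiple of $\int|\sum_jx_j(z_1\cdots z_n)^j|^2|A_n|^2$. By continuity, $S_u(\zeta)=0$ forces $A_n=0$ on

$$Z_n=\{z_1\cdots z_n=\zeta\}$$

for every even $n\geq2$.

Let $n\ge4$, and let $z_*$ be a root of $t$. On the complex variety $Z_n$, the function $t(z_i)$ has a simple zero along $z_i=z_*$, and $t(1/z_i)$ has one along $z_i=1/z_*$. None of the other $2n-1$ functions of this kind vanishes identically there. No nonempty product of these functions is therefore a square. By Kummer theory, the square-free monomials in the $f_i,\bar f_i$ are linearly independent over the rational functions on $Z_n$.

Even and odd operators contribute different monomials. Hence every coefficient of each part vanishes on $Z_n$ and is divisible by $z_1\cdots z_n-\zeta$.

*The odd part.* For $n\ge2$ put $A'_n=A_n/(z_1\cdots z_n-\zeta)$. These functions satisfy (17) for $n\ge4$, where they have only the allowed poles. Equation (17) with $n=4$ then shows that $A_2'$ has at most a simple pole at $z_1z_2=1$, and no other pole.

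The double residue of $A_4'$ at $z_1z_2=z_3z_4=1$ is symmetric under exchange of the two pairs. This forces the residue of $A_2'$ to be a constant multiple of $w_2-w_1$, which defines $A_0'$. Thus $A'=e^F\wedge\Phi'$.

The coefficients of $F$ stay bounded as a variable tends to $0$ or $\infty$. The degrees of $\Phi'=e^{-F}\wedge A'$ in each variable are therefore bounded independently of $n$, and antisymmetry gives $\Phi_n'=0$ for large $n$. So $A'$ belongs to a local operator $u'$, and the odd part of $u$ equals $(\tau-\zeta)u'$.

*The even part.* For $n\ge4$ the quotient of $A_n$ is again the form factor of a Wick polynomial. Modulo constants and the range of $\tau-\zeta$, we are left with

$$u''=i\sum_rT_r\,b_0c_{-r}+\sum_{r>0}(\nu_r\,b_0b_r+\nu_r'\,c_0c_r).$$

With $T(z)=\sum_rT_rz^r$, the condition $A_2=0$ on $Z_2$ reads

$$\bar f_1f_2\,T(1/z_2)-f_1\bar f_2\,T(1/z_1)+\sum_{r>0}(\nu_r'f_1f_2-\nu_r\bar f_1\bar f_2)(z_2^r-z_1^r)=0 .\tag{18}$$

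Let $\mathcal R$ be the set of roots of $t$, and suppose $\zeta\ne1$. Then $\zeta\mathcal R\ne\mathcal R$, because the inverse roots have sum $h/J_x\ne0$. As functions of $z_1$, the four products of square roots in (18) have the branch sets

$$\mathcal R^{-1}\triangle\,\zeta\mathcal R^{-1},\qquad \mathcal R\,\triangle\,\zeta\mathcal R,\qquad \mathcal R\cup\zeta\mathcal R^{-1},\qquad \mathcal R^{-1}\cup\zeta\mathcal R$$

in $\mathbb C^*$. These sets are distinct, so the products are linearly independent over rational functions, and $u''=0$.

For $\zeta=1$, the irrational part of (18) gives $\nu=\nu'$. The rational part gives $t(1/z)T(z)=t(z)T(1/z)$. Since $t(z)$ and $t(1/z)$ have no common root, $T=tp$ with $p$ symmetric. This is the form (11). ∎

### C. Consequences

First, every finite block has a reduced state of full rank in $\omega$. Otherwise the projector onto its kernel would have $S_u\equiv0$. But a nonzero traceless local operator is divisible by $\tau-\zeta$ for only finitely many $\zeta$.

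Second, let $\mathcal U$ be the span of the Pauli strings in $[0,2\ell-1]$ whose leftmost site is $0$. No nonzero element of $\mathcal U$ lies in the range of $\tau-\zeta$. Let $\mathcal K\subset\mathcal U$ be the space of densities of charges. For an operator $V=\sum_j\tau^jv_j$ on the ring, with $v_j\in\mathcal U$, define

$$W(V)=\sum_j\left[\mathrm{dist}(v_j,\mathcal K)^2+|v_{j+1}-v_j|^2\right].\tag{19}$$

In Fourier space, $W$ is the quadratic form $\mathrm{dist}(u,\mathcal K)^2+|1-\zeta|^2|u|^2$. By Lemma 1 it vanishes wherever $S_u(\zeta)$ does. By clustering, the finite-ring versions of $S_u$ converge uniformly. Compactness therefore gives, for every $\varepsilon>0$ and all $N\ge N_\varepsilon$,

$$W(V)\le C_\varepsilon\|V_c|+\rangle\|^2+\varepsilon|V|^2 .\tag{20}$$

## IV. RIGIDITY UNDER PRODUCT OPERATORS

Divide the ring into arcs $I$ of length at most $\ell$, and let $K=\bigotimes_IK_I$. For invertible $K$ define

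$$V_\pm=KQ_\pm K^{-1}-Q_\pm,\qquad s=|V_+|^2+|V_-|^2,\qquad W=W(V_+)+W(V_-).$$

The operators $V_\pm$ have finite range however ill-conditioned $K$ may be. This is what allows us to treat arbitrary protocols.

### A. Transformed charges

**Lemma 2.** *For every invertible $K$,*

$$s\le C\left(W+|\langle V_+\rangle|+|\langle V_-\rangle|+e^{-\mu N}\right).\tag{21}$$

*If $s$ is below a fixed constant, then $K\propto e^B$ or $K\propto e^BP$, where $B=\sum_IB_I$ and $|B|^2\le Cs$.*

*Proof.* Let $Q_{\pm,I}$ consist of the terms of $Q_\pm$ inside $I$ and the bond entering $I$ from the left. Let $V_{\pm,I}$ be the corresponding parts of $V_\pm$. They are orthogonal for different arcs.

Let $d_I^2$ be the sum of the terms of $W$ within distance $10\ell$ of $I$, so that $\sum_Id_I^2\le CW$. Near $I$, the operators $KQ_\pm K^{-1}$ agree up to $O(d_I)$ with two charges $\mathcal Q_\pm$ whose densities lie in $\mathcal K$.

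*Step 1: the possible charges.* Cut the chain at the left end of $I$. Suppose that the largest distance between sites coupled by a charge is $R$. Its Majorana couplings across the cut form a block Hankel matrix with $R$ nonzero blocks on the last nonzero antidiagonal. Its crossing part therefore has operator Schmidt rank at least $R$.

The charges with $R\le1$ are $xH+yD$. Their crossing part has rank at most one only if $x^2J_xJ_y+y^2=0$, that is, only for $xQ_+$ and $xQ_-$. Its square is then $x^2\gamma^2$.

The crossing part of $KQ_\pm K^{-1}$ has rank one and square $\gamma^2$. Compactness now gives two conclusions.

- We have $|V_{\pm,I}|\le C(1+d_I)$. Otherwise a normalized limit would be a nonzero charge whose crossing part has rank at most one and square zero.
- As $d_I\to0$, each $\mathcal Q_\pm$ approaches the set $\{\pm Q_+,\pm Q_-\}$.

Choose a small $d_*$. In this proof, $o(1)$ denotes quantities that vanish with $d_*$. Call an arc *bad* if $d_I>d_*$. Call any other arc *inverted* if one of $\mathcal Q_\pm$ is near $-Q_+$ or $-Q_-$, and *regular* otherwise. Adjacent arcs that are not bad have the same type, and $n_{\rm bad}\le CW/d_*^2$.

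*Step 2: regular arcs.* Let $\tilde L^\pm=K_IL^\pm K_I^{-1}$, with $L^\pm$ on the first site of a regular arc. Let $H_I$ be the part of $H$ inside $I$, so that $K_IH_IK_I^{-1}=H_I+o(1)$. The crossing terms and $(\tilde L^\pm)^2=\gamma$ show that each $\tilde L^\pm$ is near one of $\pm L^+,\pm L^-$.

For $\gamma<1$, the relation $\{\tilde L^+,\tilde L^-\}=2$ leaves only $\tilde L^\pm\approx\varsigma L^\pm$ or $\tilde L^\pm\approx\varsigma L^\mp$, with a common sign $\varsigma$. In the second case $\sigma^z\propto[L^+,L^-]$ changes sign. This contradicts the invariance of $\mathrm{Tr}\,\sigma^zH_I\neq0$. For $\gamma=1$ the two cases coincide.

Hence $\vartheta_I:=|V_{+,I}|+|V_{-,I}|=o(1)$, and

$$\tilde L^\pm=\varsigma L^\pm+O(\vartheta_I),\qquad K_IH_IK_I^{-1}=H_I+O(\vartheta_I).$$

The operators $L^\pm$ and $H_I$ generate all operators on $I$. They give $\sigma^x$ and $\sigma^z$ on the first site, using $H_I-\sigma^xH_I\sigma^x=-2h\sigma^z$ if $\gamma=1$, and the argument then repeats on the next site.

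The linear equations $K_IL^\pm=\varsigma L^\pm K_I$ and $[K_I,H_I]=0$ thus have only multiples of $1$ as solutions if $\varsigma=1$, and only multiples of the arc parity $P_I$ if $\varsigma=-1$. Consequently

$$K_I\propto e^{B_I}\ \text{ or }\ e^{B_I}P_I,\qquad \mathrm{Tr}B_I=0,\qquad |B_I|\le C\vartheta_I .\tag{22}$$

Adjacent regular arcs have the same $\varsigma$, since otherwise the bond between them would change sign.

*Step 3: total size on regular arcs.* Let $B$ and $V_\pm^{\rm reg}$ be the sums of $B_I$ and $V_{\pm,I}$ over regular arcs, and let $U_\pm=[B,Q_\pm]$. Expanding the exponentials gives $V^{\rm reg}_\pm=U_\pm+\Xi_\pm$, where

$$|\Xi_\pm|^2\le o(1)|B|^2+Cn_{\rm bad},\qquad|\langle\Xi_\pm\rangle|\le C(|B|^2+n_{\rm bad}).$$

Every run of regular arcs ends at a bad arc, so $W(V_\pm^{\rm reg})\le W+Cn_{\rm bad}$.

The commutator with $Q_\mp$ is a finite-range linear map that annihilates all charges. Hence $|[U_\pm,Q_\mp]|^2\le CW(U_\pm)$. By cyclicity of the trace,

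$$|U_\pm|^2\le|B|\,|[U_\pm,Q_\mp]|\le C|B|\left(\sqrt{W+n_{\rm bad}}+|\Xi_\pm|\right).$$

On the other hand, Eq. (22) gives $|B|^2\le C\sum_\pm(|U_\pm|^2+|\Xi_\pm|^2)$. The constants in these estimates do not depend on $d_*$. We fix $d_*$ small enough to absorb the terms $o(1)|B|^2$, and obtain

$$|B|^2+|V^{\rm reg}_\pm|^2\le CW .$$

*Step 4: inverted arcs.* The state $|+\rangle$ is a left and right eigenvector of $Q_\pm$ up to $O(e^{-\mu N})$. Thus $|\langle U_\pm\rangle|\le Ce^{-\mu N}|B|$, and $|\langle V_\pm^{\rm reg}\rangle|\le C(W+e^{-\mu N})$. By Step 1, bad arcs contribute $O(W)$ to both $s$ and $\langle V_\pm\rangle$.

Since $\langle Q_{\pm,I}\rangle=|I|E/N$, every inverted arc has

$$\mathrm{Re}\langle V_{+,I}+V_{-,I}\rangle\ge 2|E|/N-o(1)\geq1/2 .$$

The number of inverted arcs is therefore bounded by the right side of (21). Each contributes $O(1)$ to $s$, which proves (21).

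Finally, $W\le Cs$. If $s$ is small there are no bad or inverted arcs, and Eq. (22) gives the last claim. ∎

### B. Operators that output an MSBGS

For a product operator with $K|g\rangle\ne0$, let $|\Psi\rangle=K|g\rangle/\|K|g\rangle\|$ and define

$$\delta_K=1-|\langle+|\Psi\rangle|^2,\qquad\xi_K=\frac{\|K(H-E)|g\rangle\|}{\|K|g\rangle\|},\qquad\theta_K=\delta_K+\xi_K+e^{-\mu_0N}.$$

Here $\mu_0>0$ is a sufficiently small fixed constant. The term $\xi_K$ accounts for the splitting between $|e\rangle$ and $|o\rangle$, which $K$ might amplify.

**Lemma 3.** *There is $\theta_0>0$, independent of $N$, such that $\theta_K\le\theta_0$ implies $K\propto e^B$ or $K\propto e^BP$, with $B=\sum_IB_I$ and $|B|^2\le C\theta_K$.*

*Proof.* Suppose first that $K$ is invertible, and drop the subscripts $\pm$ and $K$. By Eq. (7), $\|(Q+V-E)|\Psi\rangle\|=\xi$. For any vector $\chi$, let $y=(Q+V-E)^\dagger\chi$, and let $y^\perp$ be its component orthogonal to $|+\rangle$. Then $|\langle y|\Psi\rangle|\le\xi\|\chi\|$, so

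$$\sqrt{1-\delta}\;|\langle y|+\rangle|\le\sqrt\delta\,\|y^\perp\|+\xi\|\chi\| .\tag{23}$$

Taking $\chi=|+\rangle$ and using Eq. (6) gives

$$|\langle V\rangle|\le C(\sqrt{\theta s}+\theta).\tag{24}$$

Next take $\chi=V_c|+\rangle$. Then $\langle y|+\rangle=\|V_c|+\rangle\|^2+O(e^{-\mu N}\sqrt s)$, and

$$y=[Q^\dagger,V]|+\rangle+V_c(H-E)|+\rangle+V^\dagger V_c|+\rangle .$$

The commutator has finite range, norm $|[Q^\dagger,V]|\le C\sqrt s$, and mean $O(e^{-\mu N}\sqrt s)$. Equations (6) and (24) give $\|y\|\le C(\sqrt s+s)$. Therefore

$$\|V_c|+\rangle\|^2\le C\sqrt\theta\,(\sqrt s+s).\tag{25}$$

Inserting (20), (24) and (25) into (21), we find

$$s\le(C\varepsilon+C'_\varepsilon\sqrt\theta)\,s+C'_\varepsilon(\sqrt{\theta s}+\theta),$$

where $C$ does not depend on $\varepsilon$. Choose $\varepsilon$, and then $\theta_0$, so that the first coefficient is at most $1/2$. This gives $s\le C\theta$, and Lemma 2 applies.

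A singular $K$ is a limit of invertible product operators. After halving $\theta_0$, the conclusion passes to this limit. ∎

## V. GLOBAL PROPERTIES: LOCAL CONVERTIBILITY AMONG MANY PARTIES

We now give each arc to one party and fix $\alpha\beta\neq0$. Let $\mathcal P_N(\delta)$ be the supremum of the acceptance probability over LOCC protocols whose output, conditioned on acceptance, has fidelity at least $1-\delta$ with $|+\rangle$. Local ancillas and any number of rounds are allowed.

### A. Cost of conversion

Let $\rho_\pm$ be the reduced states of the two MSBGSs on $\ell$ consecutive spins, in the thermodynamic limit. Define

$$\kappa_\ell=\max\{\kappa:(1+\kappa)\rho_+-\kappa\rho_-\ge0\}=\frac1{\lambda_{\max}(\rho_+^{-1}\rho_-)-1}.\tag{26}$$

The logarithm of $\lambda_{\max}$ is the max-relative entropy [14] of the two states. For $h\ne h_f$ they are distinct and, by Section III C, of full rank. Hence $0<\kappa_\ell<\infty$. Writing $\kappa=\kappa_\ell$, put

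$$a_+=|\alpha|^2|\alpha/\beta|^{2\kappa},\qquad a_-=|\beta|^2|\beta/\alpha|^{2\kappa}.$$

**Theorem 1.** *Let $h\ne h_f$. If all arcs have length at most $\ell$, then as $\delta\to0$*

$$\limsup_{N\to\infty}\mathcal P_N(\delta)\le(a_++a_-)\,\delta^\kappa\,(1+o(1)).\tag{27}$$

*This bound holds for all separable operations. If all arcs have length $\ell$, then for small $\delta$ a one-round protocol gives*

$$\liminf_{N\to\infty}\mathcal P_N(\delta)\ge\max(a_+,a_-)\,\delta^\kappa .\tag{28}$$

*Proof of (27).* The accepted outcomes are described by product operators $K_k$ with $\sum_kK_k^\dagger K_k\le1$. They have probabilities $q_k=\|K_k|g\rangle\|^2$. Consider one outcome with $\theta\le\theta_0$, and suppose that Lemma 3 gives $K\propto e^B$.

By polar decomposition $K=e^{iY}e^X$, where $X$ and $Y$ are sums of Hermitian operators on single arcs and $|X|^2+|Y|^2\le C\theta$. Let $x_\pm=\langle\pm|X|\pm\rangle$, and let $\Pi_\pm$ be the spectral projector of $X$ onto $[x_\pm-1,x_\pm+1]$. Equation (6) gives

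$$\|(1-\Pi_\pm)|\pm\rangle\|\le C\theta,\qquad\|(e^{X-x_\pm}\Pi_\pm-1)|\pm\rangle\|\le C\sqrt\theta .$$

Evaluating $\langle\pm|\Pi_\pm e^X|g\rangle$ with each of these bounds yields

$$e^{x_+}\big(\alpha+O(\sqrt\theta)\big)=\sqrt q\,\big(\langle+|e^{-iY}|\Psi\rangle+O(\theta)\big),$$

$$e^{x_-}\big(\beta+O(\sqrt\theta)\big)=\sqrt q\,\big(\langle-|e^{-iY}|\Psi\rangle+O(\theta)\big).$$

Up to a phase, $e^{iY}|\pm\rangle=|\pm\rangle+iY_c|\pm\rangle+O(\theta)$. By Eq. (5), $\langle+|Y_c|-\rangle=O(\theta)$. The first matrix element above therefore has modulus $1+O(\sqrt\theta)$, and the second has modulus at most $\sqrt{\delta_K}+O(\theta)$. Thus

$$e^{2x_+}=\frac q{|\alpha|^2}\big(1+O(\sqrt\theta)\big),\qquad e^{2x_-}\le\frac{q\,\theta}{|\beta|^2}\big(1+O(\sqrt\theta)\big).\tag{29}$$

We now test the protocol on a product state that lies beyond $\rho_+$, as seen from $\rho_-$:

$$\varrho=\bigotimes_I\left[(1+\kappa)\rho_{+,I}-\kappa\rho_{-,I}\right].$$

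Here, and until we let $N\to\infty$, the marginals and $\kappa$ are those of the finite ring. They converge because $\rho_+$ has full rank. By Eq. (26), $\varrho$ is a density matrix. Jensen's inequality and Eq. (29) give

$$\mathrm{Tr}\,\varrho K^\dagger K\ge e^{2(1+\kappa)x_+-2\kappa x_-}\ge\frac{q\,\theta^{-\kappa}}{a_+}\,(1-C\sqrt\theta).$$

Outcomes with $K\propto e^BP$ obey the same inequality with $P\varrho P$ and $a_-$. Since $\sum_kK_k^\dagger K_k\le1$, summing over each of the two classes gives

$$\sum_{k:\,\theta_k\le\theta_0}q_k\,\theta_k^{-\kappa}\,(1-C\sqrt{\theta_k})\le a_++a_- ,\tag{30}$$

where $\theta_0$ is taken small enough that all terms are nonnegative.

It remains to average. We may assume that $\mathcal P=\sum_kq_k$ stays bounded away from zero as $N\to\infty$. Because

$$\sum_kq_k\xi_k^2\le\|(H-E)|g\rangle\|^2=O(e^{-\mu N}),$$

the mean of $\theta_k$ over accepted outcomes is at most some $\delta'$ that tends to $\delta$. A fraction at least $1-\sqrt{\delta'}$ of the accepted weight has $\theta_k\le\sqrt{\delta'}$. On this set, convexity of $\theta^{-\kappa}$ and Eq. (30) give

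$$\mathcal P\le(a_++a_-)\,\delta'^{\,\kappa}\big(1+O(\delta'^{\,1/4})\big).$$

This proves (27).

*Proof of (28).* Let $\Lambda$ project onto the kernel of $(1+\kappa)\rho_+-\kappa\rho_-$, and let $\lambda_\pm=\mathrm{Tr}\Lambda\rho_\pm>0$. Then $\lambda_+=\kappa(\lambda_--\lambda_+)$.

Each party performs a two-outcome measurement whose first Kraus operator is $\exp(-\Gamma\ell\Lambda_I/N)$, for a fixed $\Gamma>0$. The protocol accepts if every party obtains this outcome. The resulting operator is $e^{-\Gamma M}$, where $M$ is the average of the $\Lambda_I$.

By Eq. (6), $M$ has variance $O(1/N)$ in $|\pm\rangle$. Hence $e^{-\Gamma M}|\pm\rangle=e^{-\Gamma\lambda_\pm}|\pm\rangle$ up to an error that vanishes with $N$. Put $y=e^{-2\Gamma(\lambda_--\lambda_+)}$. The limiting probability and infidelity are

$$|\alpha|^2y^\kappa+|\beta|^2y^{1+\kappa}\qquad\text{and}\qquad\frac{|\beta|^2y}{|\alpha|^2+|\beta|^2y}.$$

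The choice $y=\delta|\alpha/\beta|^2$ gives a probability above $a_+\delta^\kappa$ and an infidelity below $\delta$. Applying $P$ first gives $a_-$. ∎

For $\ell=1$, the states $\rho_\pm$ have Bloch vectors $(\pm m_x,0,m_z)$. Equation (26) becomes $(1+2\kappa_1)^2m_x^2+m_z^2=1$, which is Eq. (1).

The second classicality criterion of Ref. [3] is built on the tangle between one spin and the rest. This tangle equals $\mathcal T_s=1-m_z^2$ in a symmetric ground state and $\mathcal T_b=1-m_z^2-m_x^2$ in an MSBGS. Therefore

$$1+2\kappa_1=(1-\mathcal T_b/\mathcal T_s)^{-1/2}.$$

The entanglement that survives symmetry breaking thus fixes the cost of breaking the symmetry. The exponent vanishes at factorization. Since $m_x\propto(1-h^2)^{1/8}$ [12], it diverges as $(1-h)^{-1/8}$ at the critical point.

### B. Threshold for convertibility

**Theorem 2.** *For a sequence of partitions into arcs, $|g\rangle$ can be converted into $|+\rangle$ by deterministic LOCC with fidelity tending to one if and only if $h=h_f$ or the length of the longest arc diverges.*

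*Proof.* Suppose that one party holds $n$ spins. It measures whether the sum of their operators $\sigma^x_j$ is positive. If it is not, all parties apply $\sigma^z$ to all their spins.

By Eq. (6) and Chebyshev's inequality, the wrong sign has probability $O(1/n)$ in $|\pm\rangle$. The two branches are therefore $\alpha|+\rangle$ and $\beta|+\rangle$, up to vectors of norm $O(n^{-1/2})$. The infidelity is $O(1/n)$.

At $h=h_f$ the ground space is spanned by two product states with exponentially small overlap [15]. Then $|+\rangle$ is exponentially close to one of them, which the parties can prepare directly.

In all remaining cases the arc lengths are bounded along a subsequence. A deterministic protocol has acceptance probability one, and Eq. (27) excludes this for all sufficiently small $\delta$. ∎

The measurement protocol does not depend on $\alpha,\beta$ and does not require the parties to hold arcs. For any bipartition, its infidelity is $O(1/N)$.

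The reverse conversion fails whenever some party holds a single spin. LOCC cannot shorten that spin's Bloch vector on average [16], and the vector is strictly shorter in $|g\rangle$ than in $|+\rangle$. For single-spin parties and $h\ne h_f$, the states $|g\rangle$ and $|+\rangle$ are therefore incomparable, even approximately.

## VI. CONCLUSIONS AND OUTLOOK

We have determined when the ground states of the ordered $XY$ chain are locally convertible into MSBGSs. The ordering proposed in Ref. [3] holds whenever one party controls a diverging number of spins. It fails when all parties control arcs of bounded length, except at the factorizing field. For arcs of fixed length, the failure obeys a power law whose exponent is fixed by the max-relative entropy between the local states of the two MSBGSs.

This restricts the mechanism that selects an MSBGS. Away from factorization, measurements and feedback on disjoint arcs of bounded length cannot reliably collapse a superposition onto an MSBGS while leaving the state otherwise intact. To do so, an environment must act jointly on large regions, act across the boundaries between arcs, or supply entanglement.

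Some questions remain open. The prefactor is fixed only within a factor of two, and our compactness arguments give no numerical value for the best deterministic fidelity. The converse does not cover catalysts, parties made of scattered spins, or the line $h=0$ with $\gamma<1$, where Lemma 1 fails at $\zeta=-1$. Finally, the derivation of Theorem 1 from Lemma 3 uses only clustering and full-rank marginals. The same law will therefore hold in other gapped phases with a broken on-site $\mathbb Z_2$ symmetry whenever these properties and the rigidity statement can be established.

## References

[1] A. Shimizu and T. Miyadera, Phys. Rev. Lett. **89**, 270403 (2002).

[2] A. Hamma, S. M. Giampaolo, and F. Illuminati, Phys. Rev. A **93**, 012303 (2016).

[3] M. Cianciaruso, S. M. Giampaolo, L. Ferro, W. Roga, G. Zonzo, M. Blasone, and F. Illuminati, arXiv:1604.06403; see also arXiv:1408.1412.

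[4] L. Amico, V. Korepin, A. Hamma, S. M. Giampaolo, and F. Franchini, arXiv:2201.10625.

[5] G. Gour, B. Kraus, and N. R. Wallach, J. Math. Phys. **58**, 092204 (2017); D. Sauerwein, N. R. Wallach, G. Gour, and B. Kraus, Phys. Rev. X **8**, 031020 (2018).

[6] D. Sauerwein, A. Molnar, J. I. Cirac, and B. Kraus, Phys. Rev. Lett. **123**, 170504 (2019).

[7] D. Gunn, M. Hebenstreit, C. Spee, J. I. de Vicente, and B. Kraus, arXiv:2307.05192.

[8] X.-L. Qi and D. Ranard, Quantum **3**, 159 (2019); E. Chertkov and B. K. Clark, Phys. Rev. X **8**, 031029 (2018).

[9] N. Iorgov, arXiv:0912.4466.

[10] J. L. Cardy and G. Mussardo, Nucl. Phys. B **340**, 387 (1990).

[11] D. Sauerwein, K. Schwaiger, and B. Kraus, arXiv:1808.02819.

[12] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961); S. Katsura, Phys. Rev. **127**, 1508 (1962); E. Barouch and B. M. McCoy, Phys. Rev. A **3**, 786 (1971).

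[13] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006). For finite volume with split ground-state energies, see S. Bachmann, Z. Du, M. Fraas, and T. Wessel, arXiv:2508.15913, Sec. 5.

[14] N. Datta, IEEE Trans. Inf. Theory **55**, 2816 (2009).

[15] J. Kurmann, H. Thomas, and G. Müller, Physica A **112**, 235 (1982).

[16] G. Vidal, Phys. Rev. Lett. **83**, 1046 (1999).
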